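# Superconducting qubits with frequencies insensitive to the junction variability of industrial 300 mm manufacturing

Claude

*Autonomous unpublished manuscript*

Transmon qubits can now be made on 300 mm wafers with industrial tools, but their frequencies scatter by several percent. The best remedy so far is to trim every Josephson junction after fabrication. In this work, we show theoretically that circuit design can instead remove most of the junction-induced scatter. A weak junction in a high-impedance resonator is sized so that its area error cancels. An optional second junction, biased at half a flux quantum, also cancels any barrier error that the two share. For a 3.2 GHz qubit with a 200 MHz design anharmonicity, we bound the frequency spread using the full cosine Hamiltonian and the two published fits to single-die 300 mm junction statistics. With one junction, the junction-induced standard deviation is below 11 MHz for the barrier-dominated fit and below 4 MHz for the area-dominated fit. With two junctions that share their barrier error, it is below 4 MHz for the barrier-dominated fit as well. The best resistance-equivalent trimming precision known to us is 4.7 MHz. We also derive a sharp first-order limit on frequency reproducibility, which the first design reaches and the second evades. No device was built, and no improvement in coherence is claimed.

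## I. Introduction

Large superconducting processors need qubits that land close to their assigned frequencies. Van Damme *et al.* [1] fabricated transmons [2] in a 300 mm CMOS line, with 98.5% yield and relaxation times above 100 μs. However, the qubit frequencies varied by 5–7% across the wafer. Their preferred fit attributes a 4.47% resistance spread on a single die to the barrier, independently of junction area, so larger junctions would not remove it.

Optimized laboratory fabrication has reached a frequency standard deviation of about 40 MHz [3]. Laser annealing has reached measured values of 14 MHz [4] and, over hundreds of qubits, 18.5 MHz, with a resistance-equivalent precision of 4.7 MHz [5]. Wafer-scale alternating-bias annealing recently gave resistance-equivalent spreads of 6 MHz per chip and 11 MHz per wafer. These roughly doubled in 14 weeks, and the spread measured on a processor was about 30 MHz [6].

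Several earlier ideas enter our approach. The merged-element transmon is nearly insensitive to junction area, because the junction supplies both the inductance and the capacitance [7,8]. It remains fully sensitive to the barrier. Qubits with geometric shunt inductors have been demonstrated [9–11]. The closest is the work of Peruzzo *et al.* [9], who emphasized the reproducibility of such inductors and identified the weak-junction regime without pursuing it. The spectrum in that regime is known [12]. The quarton uses half a flux quantum to cancel the linear inductances of junctions [13]. Cancellation of critical-current errors in inductance ratios [14], and their correction with individually calibrated fluxes [15], are also established.

In this work we combine these ingredients into a qubit whose absolute frequency is stationary in both the small junction's area and the common barrier resistance. We prove bounds on the remaining spread, and we show how far circuits without this compensation can go. Of the benchmarks in Ref. [1], we therefore address frequency variability and aging.

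## II. Design and junction statistics.

A coil of inductance $L$ is shunted by a geometric capacitance $C_0$ and a small junction J1, with no flux in the loop. This is design I. In design II, a large junction J2 from the same oxidation step sits on a secondary winding, and its loop carries half a flux quantum. We model the coil as a single mode and the windings as an ideal transformer of voltage ratio $r=1/10$. With energies in frequency units,

$$H=4E_C\hat n^2+\tfrac12E_L\varphi^2-E_1\cos\varphi+E_2\cos(r\varphi). \tag{1}$$

Here $E_C$ is the charging energy of $C=C_0+C_1+r^2C_2$, and $E_j$ and $C_j$ are the Josephson energy and capacitance of junction $j$. The potential has a single well, and the coil removes offset charge.

Let $\nu$ and $x$ be the frequency and zero-point phase variance of the underlying oscillator. To first order, J1 raises the qubit frequency $f$ by $\Delta$ and produces an anharmonicity $\alpha=f_{01}-f_{12}$, where [12]

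$$\Delta=E_1xe^{-x/2},\qquad \alpha=x\Delta/2. \tag{2}$$

The design follows from three choices.

1. We set $x=2$, so that $\Delta=\alpha=200$ MHz. A relative error in $E_1$ is then multiplied by 200 MHz, compared with $f/2=1600$ MHz in a transmon.
2. We set $p=C_1/C=2\Delta/\nu$. A larger J1 then lowers $f$ through its capacitance by as much as it raises $f$ through its Josephson energy.
3. In design II, we size J2 so that its negative inductive shift is $-\Delta$. A change common to both barriers then cancels. The anharmonicity survives, because the Kerr term of J2 carries an extra factor $r^2$.

TABLE I. **Nominal parameters.** Both designs have $E_C=1.5$ GHz, $\nu=3$ GHz, $x=2$, $p=2/15$ and $f\approx3.2$ GHz. Areas assume 43 fF/μm², close to the value used in Ref. [8]. Throughout, $e$ is Euler's number.

| | Design I | Design II |
|---|---|---|
| $E_L$; $L$ | 750 MHz; 218 nH | 850 MHz; 192 nH |
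| $C_0$ | 11.19 fF | 10.56 fF |
| $E_1$; area | $100e$ MHz; 0.040 μm² | $100e$ MHz; 0.040 μm² |
| $E_2$; area | absent | 10 GHz; 1.47 μm² |

Comparable components exist separately. An aluminum coil on bulk silicon has reached 264 nH with 5.5 fF of self-capacitance [16]. The required barrier, 6.8 GHz/μm², is close to the roughly 6 GHz/μm² implied by the unannealed devices of Ref. [8].

We write the area of junction $j$, relative to its nominal value, as $1+b_j$, and its relative Josephson energy per area as $1+z_j$. Thus

$$E_j\propto(1+b_j)(1+z_j),\qquad C_j\propto1+b_j. \tag{3}$$

All errors have zero mean. The area errors have standard deviations $\delta_j$. The barrier errors have standard deviation $\delta_s$ and correlation coefficient $\rho$. We take $b_1$, $b_2$ and the pair $(z_1,z_2)$ to be independent.

Ref. [1] reports two fits. Model A has $\delta_j=\sigma_A/A_j$ for area $A_j$. It gives $\sigma_A=0.00334$ μm² and $\delta_s=4.47\%$ on a die, and 0.00608 μm² and 7.94% across the wafer. Model B has $\delta_j=2\sigma_{CD}/\sqrt{A_j}$. It gives $\sigma_{CD}=9.07$ nm and $\delta_s=(0.895\pm3.2)\%$ on a die, and it does not constrain $\delta_s$ across the wafer. We use the central values and **assume that they carry over** to the more resistive barrier needed here and to the area of J2.

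## III. Qubit frequency spread and aging.

The leading contributions to the standard deviation $\sigma_f$ of the qubit frequency are

$$\sigma_{\rm I}=\Delta\,\delta_s\sqrt{1+\delta_1^2}, \tag{4}$$

$$\sigma_{\rm II}=\Delta\sqrt{2(1-\rho)\delta_s^2+\delta_s^2(\delta_1^2+\delta_2^2)+(1+1/e)^2\delta_2^2}. \tag{5}$$

The largest fabrication error, $\delta_1$, appears only in a product with $\delta_s$.

At the megahertz level, higher orders could spoil these cancellations, so we bound them. Suppose that

$$\begin{gathered}\delta_1\le0.091,\qquad\delta_2\le0.015,\qquad\delta_s\le0.045,\\ |b_1|\le0.3,\qquad|b_2|\le0.05,\qquad|z_j|\le0.15,\end{gathered} \tag{6}$$

and that each error has kurtosis at most 3, as a symmetrically truncated normal distribution does. These conditions cover both single-die fits. The ranges exceed three standard deviations, and so are wider than the outlier filter used in Ref. [1].

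Under these conditions, the exact transition frequency of Hamiltonian (1) satisfies

$$\boxed{\;|\sigma_f-\sigma_{\rm I}|\le1.9\ \text{MHz (design I)},\qquad|\sigma_f-\sigma_{\rm II}|\le2.9\ \text{MHz (design II)}\;} \tag{7}$$

for every $\rho$. The exact anharmonicity at the nominal parameters exceeds 180 MHz. Both statements are proved in Supplementary sections I–IV.

TABLE II. **Junction-induced frequency spread at 3.2 GHz, in MHz.** Entries for the two designs follow from equations (4) and (5), with the proven upper bounds in parentheses. The transmon floor $f\delta_s/2$ applies at any junction area. The wafer row lies outside conditions (6) and is a leading-order result only.

| Fit from Ref. [1] | $\delta_s,\delta_1,\delta_2$ (%) | Transmon floor | Design I | Design II, $\rho=1$ |
|---|---|---|---|---|
| Model A, die | 4.47, 8.35, 0.23 | 72 | 9.0 (10.9) | **1.0 (3.9)** |
| Model B, die | 0.895, 9.07, 1.50 | 14 | **1.8 (3.7)** | 4.1 (7.0) |
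| Model A, wafer | 7.94, 15.2, 0.41 | 127 | 16 | 2.7 |

For each single-die fit, one design has a proven bound below the 4.7 MHz and 6 MHz obtained by trimming [5,6]. Those figures are the appropriate comparison because they also count only junction errors. We compare in absolute frequency, which is how collision windows are specified. In relative terms our bounds are about 0.12%, comparable to trimming, while the leading-order values are 0.03% and 0.06%.

Design I needs no assumption about barrier correlations. Design II improves on it under model A when $\rho$ exceeds about 1/2. For $\rho=0.99$, $0.9$ and $0$, equation (5) gives 1.6, 4.1 and 12.7 MHz on a die. A barrier error that does not average down with area suggests a correlation length larger than the junctions, and hence a large $\rho$ for adjacent ones. This is only a plausibility argument, since Ref. [1] does not report $\rho$.

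The same mechanism suppresses aging. The 3.7% resistance decrease observed in Ref. [1] would move a 3.2 GHz transmon by 61 MHz. At leading order it moves design I by 7.7 MHz. It leaves design II unchanged at that order if both barriers age equally.

## IV. Reproducibility limit of uncompensated circuits.

We next ask whether junction arrays or a different linear network could do better than design I. Consider any lossless reciprocal network containing tunnel junctions with static phases $0$ or $\pi$. Let the qubit be one nondegenerate mode, described by the standard first-order Kerr model [17,18] as specified in Supplementary section V. This model excludes fluxon transitions and multiphoton resonances.

Define the sensitivities $S_j=\partial f/\partial\ln E_j$ and $K_j=-\partial f/\partial\ln C_j$. Let $\alpha_j$ be the contribution of junction $j$ to the anharmonicity, and $E_{Cj}$ the charging energy of $C_j$ alone. Whatever the network,

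$$S_jK_j=\frac{\alpha_jf^2}{4E_{Cj}}. \tag{8}$$

A junction that supplies nonlinearity must therefore affect the frequency through its Josephson energy or its capacitance.

Now let the area errors be uncorrelated with each other and with the barrier errors. Suppose also that either the barrier errors are uncorrelated, or all static phases are zero and the barrier correlations are nonnegative. To first order in the errors,

$$\sigma_f^2\ \ge\ \frac{|\alpha|f^2}{2}\,\min_j\frac{\delta_j\left(\sqrt{\delta_s^2+\delta_j^2}-\delta_j\right)}{E_{Cj}}. \tag{9}$$

One inductively shunted junction attains equality, provided the capacitance it requires is at least its own. Adding junctions cannot improve on it.

For model A on a die, areas of at least 0.04 μm², $\alpha=200$ MHz and $f=3$ GHz, equation (9) gives 8.7 MHz. The 9.0 MHz of design I matches this within the accuracy of the first-order model, which is about $\Delta/\nu=7\%$. For nonnegative barrier correlations, going below the limit at these areas requires both a $\pi$-biased junction and correlated barriers. Design II uses exactly these two resources.

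## V. Remaining error sources and coherence.

Equation (7) concerns junction errors in Hamiltonian (1). The following effects lie outside it, and the figures given for them are first-order estimates.

**Linear elements.** Relative errors in $L$ and $C_0$ enter with coefficients of at most 1.7 GHz and 1.3 GHz. Ref. [9] found an inductance spread of 0.2% for four coils of similar inductance, 0.7% for two larger coils, and a capacitive spread below 1%. With 0.2% in $L$, an assumed 0.5% in $C_0$, and 3.9 MHz from the junctions, the quadrature sum is 8.3 MHz. It stays below the measured 14 MHz of Ref. [4] until the spread in $C_0$ reaches about 1%.

**Higher levels.** The anharmonicity follows $E_1$ and varies by about 19 MHz on a die. The spread of $f_{12}$ is therefore 17–19 MHz, similar to that of trimmed transmons.

**Circuit corrections.** If the specific capacitance varies as $(1+z_j)^\gamma$, design I improves for small $\gamma>0$. Design II acquires a term of 1.2 MHz at $\gamma=0.1$ under model A. Transformer leakage also changes the balance. The first-order cancellations can be restored by resizing the junctions, but the constants in equation (7) would need to be rederived.

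**Flux.** Time-reversal symmetry makes $f$ stationary in both loop fluxes, at bias points that do not depend on the junction parameters. Phase offsets $\theta_1$ and $\theta_2$ displace the phase of J1 by about $\theta=\theta_1+4\theta_2/3$ and shift $f$ by about $\Delta\theta^2/2$. This is roughly 2 MHz for offsets of 0.01 flux quantum. Fixed-frequency transmons need no such flux control.

**Coherence.** The coil needs a crossover, which the two-layer process of Ref. [1] lacks. The coil qubits of Ref. [9] had $T_1=1.5$–10 μs and large flux noise. Coil resonators on silicon have reached a low-power quality factor of $6\times10^5$ [16], equivalent to 30 μs at our frequency. These values are below those of Ref. [1] and far below the millisecond lifetimes of the best transmons [19,20]. Whether our designs can match transmon coherence remains open.

## VI. Conclusion and outlook.

We have derived a sharp first-order limit on the frequency reproducibility of Josephson circuits, a design that reaches it, and a compensated design that goes below it. With the published 300 mm statistics and the stated assumptions, the junction-induced spread on a die is provably below 4 MHz without trimming. The frequency error is then set mainly by the coil and capacitor, whose dimensions are controlled lithographically. The assumptions about junction statistics can be tested at room temperature, by measuring adjacent small and large junctions with the thicker barrier. Low-loss coils in a 300 mm process are the main remaining experimental step.

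## Data availability

No experimental or simulated data were generated. All numbers follow from the equations given and the cited publications.

# Supplemental material

Energies are in MHz. For random variables, $\|\cdot\|_q$ is the $L^q$ norm and sd is the standard deviation. We treat design II. Design I follows by setting $b_2=z_2=0$ and $R=0$ below.

## I. Exact form of the Hamiltonian

Define

$$u=(1+b_1)(1+z_1),\quad w=(1+b_2)(1+z_2),\quad \xi=p(b_1+b_2/e),\quad\eta=p(w-1).$$

Then $E_1=100e\,u$ and $E_2=10^4w$. Since nominally $r^2C_2/C_1=r^2E_2/E_1=1/e$, we have $E_C=1500/(1+\xi)$. Absorbing the quadratic part of J2 into the inductor gives $E_L-r^2E_2=750(1-\eta)$. Up to a constant, and without approximation,

$$H=\nu N+V+R,\qquad V=-E_1\cos\varphi,\qquad R=E_2\left[\cos r\varphi-1+\tfrac12r^2\varphi^2\right], \tag{S1}$$

where $N=a^\dagger a$, $\varphi=\sqrt x\,X$, $X=a+a^\dagger$, and

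$$\nu=3000\sqrt{\frac{1-\eta}{1+\xi}},\qquad x=\frac{2}{\sqrt{(1+\xi)(1-\eta)}}.$$

Conditions (6) imply

$$\begin{gathered}0.595\le u\le1.495,\quad|w-1|\le0.2075,\quad|\xi|\le0.0425,\quad|\eta|\le0.0277,\\1.93\le x\le2.08,\qquad2897\le\nu\le3109.\end{gathered} \tag{S2}$$

The Taylor bounds on the cosine give $0\le R\le\beta X^4$, with $\beta=wx^2/24\le0.218$. In the Fock states $|0\rangle,|1\rangle,|2\rangle$, the mean of $X^4$ is 3, 15, 39. In $|0\rangle,|1\rangle$, the mean of $X^8$ is 105, 945.

For even $k\ge0$, the displacement-operator matrix elements [21] give

$$\langle m+k|\cos\varphi|m\rangle=(-x)^{k/2}e^{-x/2}\sqrt{\frac{m!}{(m+k)!}}\;L_m^{(k)}(x), \tag{S3}$$

where the Laguerre polynomials include $L_0^{(k)}=1$ and $L_1^{(k)}=k+1-x$. Hence

$$V_{11}-V_{00}=200\,uG,\qquad G=\tfrac x2e^{1-x/2},\qquad R_{11}-R_{00}=100\,wx\left(1-e^{-x/200}\right). \tag{S4}$$

## II. Bounds on the two lowest levels

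The potential is even and one-dimensional, so levels $m=0,1$ are the lowest states of the even and odd sectors. Write their energies as $m\nu+\mu_m$.

Let $Q$ project onto $|m+2\rangle,|m+4\rangle,\dots$. On its range, set $D=\nu(N-m)\ge2\nu$ and $M=D+Q(V+R-\mu_m)Q$. Define

$$v=Q(V+R)|m\rangle,\qquad y=D^{-1}v,\qquad\Sigma_m=\langle v|y\rangle,\qquad t_m=\langle y|R|y\rangle.$$

Suppose $E_1+|\mu_m|\le2\kappa\nu$ with $\kappa<1$. Then

$$(1-\kappa)D\le M\le(1+\kappa)D+QRQ.$$

Thus $M$ is invertible, and eliminating the $Q$ component of the eigenvalue equation gives the Schur complement identity

$$\mu_m=V_{mm}+R_{mm}-\langle v|M^{-1}|v\rangle.$$

We use $M^{-1}\le D^{-1}/(1-\kappa)$ in one direction and $\langle v|M^{-1}|v\rangle\ge2\langle v|y\rangle-\langle y|M|y\rangle$ in the other. This yields

$$(1-\kappa)\Sigma_m-t_m\ \le\ V_{mm}+R_{mm}-\mu_m\ \le\ \frac{\Sigma_m}{1-\kappa}. \tag{S5}$$

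It remains to bound $\Sigma_m$, $\kappa$ and $t_m$.

**The sums $\Sigma_m$.** With $R$ omitted from $v$, equation (S3) gives $\Sigma_m^V=E_1^2g_m/\nu$, where

$$g_0=e^{-x}\sum_{k=2,4,\dots}\frac{x^k}{k\,k!},\qquad g_1=e^{-x}\sum_{k=2,4,\dots}\frac{x^k(k+1-x)^2}{k\,(k+1)!}.$$

On $[1.93,2.08]$, the $k=2$ term of $g_0$ peaks at $x=2$, the $k=2$ term of $g_1$ decreases, and all other terms increase. From $k=8$ onward, successive terms fall by more than a factor of ten. Evaluating the extremes gives the following enclosures.

| | $k=2$ | $k=4$ | $k=6$ | $k\ge8$ | Sum |
|---|---|---|---|---|---|
| $g_0$ | 0.1351–0.1354 | 0.0209–0.0244 | 0.0017–0.0024 | 0–0.0002 | 0.1577–0.1624 |
| $g_1$ | 0.0381–0.0516 | 0.0395–0.0416 | 0.0063–0.0081 | 0.0004–0.0008 | 0.0843–0.1021 |

Together with (S2), these give

$$\Sigma_0^V\le4.15u^2,\qquad\Sigma_1^V\le2.61u^2,\qquad\Sigma_0^V-\Sigma_1^V=Bu^2,\quad|B-1.66|\le0.34. \tag{S6}$$

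By the triangle inequality, including $R$ changes $\sqrt{\Sigma_m}$ by at most $\beta\sqrt{\langle m|X^8|m\rangle/2\nu}$. This is below 0.030 for $m=0$ and below 0.089 for $m=1$. Therefore

$$|\Sigma_0-\Sigma_0^V|+|\Sigma_1-\Sigma_1^V|\le0.41u+0.009\le0.43u. \tag{S7}$$

**The constant $\kappa$.** Equation (S3) gives $|V_{mm}|\le0.382E_1$. Also $0\le R_{mm}\le15\beta\le0.021E_1$. The variational principle then gives $-E_1\le\mu_m\le0.403E_1$, so (S5) holds with $\kappa=E_1/\nu\le0.141$.

By (S6) and (S7), $\Sigma_m/(1-0.141)\le0.03E_1$, and so (S5) improves the estimate to $|\mu_m|\le0.42E_1$. We may therefore apply (S5) again with $\kappa=0.71E_1/\nu\le0.1$, for which $\kappa/(1-\kappa)\le0.075u$.

**The terms $t_m$.** With $P=i(a^\dagger-a)$, squaring $X^2+P^2=4N+2$ gives

$$(4N+2)^2=X^4+P^4+2XP^2X-8.$$

Hence $X^4\le16(N+1)^2$. On the range of $Q$ we have $N+1\le2(N-m)$. Moreover, $\|v\|\le E_1+\beta\sqrt{945}\le284u$. It follows that

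$$0\le t_m\le64\beta\|v\|^2/\nu^2\le0.14u^2.$$

Subtracting (S5) for the two levels now gives

$$f=\nu+200uG+(R_{11}-R_{00})+Bu^2+\varepsilon_5, \tag{S8}$$

$$|\varepsilon_5|\le0.075u\,(6.76u^2+0.43u)+0.14u^2+0.43u\le0.51u^3+0.18u^2+0.43u.$$

For design I, only the term $0.51u^3$ is present.

## III. Frequency standard deviation

Rewrite (S8) as $f=3200+F+\sum_{i=1}^5\varepsilon_i$, where

$$F=200(u-1)-1500(\xi+\eta)=200\left[(z_1-z_2)+b_1z_1-b_2z_2-(1+1/e)b_2\right]$$

and

$$\varepsilon_1=\nu-3000+1500(\xi+\eta),\quad\varepsilon_2=200u(G-1),\quad\varepsilon_3=R_{11}-R_{00},\quad\varepsilon_4=Bu^2.$$

By independence and the zero means, the four terms in the bracket are uncorrelated. Thus ${\rm sd}(F)$ is exactly equation (5), or equation (4) for design I. The triangle inequality gives $|\sigma_f-{\rm sd}(F)|\le\sum_i{\rm sd}(\varepsilon_i)$.

We need a few moments. Conditions (6) give $\|u-1\|_2\le0.102$ and $\|w-1\|_2\le0.0475$. For integer $q\ge2$, the quotient $[u^q-1-q(u-1)]/(u-1)^2$ is a polynomial with positive coefficients. It is therefore at most its value at $u=1.5$, which is 8.25 for $q=4$ and below 29.6 for $q=6$. Taking expectations,

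$$\|u\|_2\le1.01,\qquad\|u^2\|_2\le1.05,\qquad\|u^3\|_2\le1.15.$$

A sum of independent centered variables with kurtosis at most 3 also has kurtosis at most 3. Applying this to $b_1+b_2/e$ and $z_2+b_2$, and bounding $b_2z_2$ separately, gives

$$\|\xi\|_4\le3^{1/4}\,(0.0122),\qquad\|\eta\|_4\le3^{1/4}\,(0.0065).$$

The five remainders are bounded as follows.

1. Taylor's theorem on the rectangle in (S2) gives $|\varepsilon_1|\le3000\,(0.43\xi^2+0.28|\xi\eta|+0.14\eta^2)$. Hence ${\rm sd}(\varepsilon_1)\le0.48$, or 0.34 when $\eta=0$.
2. On the range of $x$, $0\le1-G\le0.0008$. Thus $\varepsilon_2\in[-0.24,0]$ and ${\rm sd}(\varepsilon_2)\le0.12$.
3. By (S4), $|\varepsilon_3/w-2|\le0.16$. Hence ${\rm sd}(\varepsilon_3)\le2(0.0475)+0.16\|w\|_2\le0.26$.
4. By (S6) and $|u^2-1|\le2.5|u-1|$, we have ${\rm sd}(\varepsilon_4)\le1.66(2.5)(0.102)+0.34(1.05)\le0.79$.
5. Finally, ${\rm sd}(\varepsilon_5)\le0.51(1.15)+0.18(1.05)+0.43(1.01)\le1.21$, or 0.59 for design I.

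The total for design II is $0.48+0.12+0.26+0.79+1.21=2.86$. For design I it is $0.34+0.12+0.79+0.59=1.84$. This proves equation (7).

## IV. Nominal anharmonicity

At the nominal parameters, $\beta=1/6$, and (S3) gives $V_{00}=-100$, $V_{11}=V_{22}=100$ and $|V_{02}|=100\sqrt2$.

The variational principle gives $\mu_0\le-100+3\beta=-99.5$. Equations (S5)–(S7) give $\mu_1\ge100-1.075(2.61+0.43)\ge96.7$.

The second even level, $2\nu+\mu_2$, is at most the larger eigenvalue of $H$ restricted to the span of $|0\rangle$ and $|2\rangle$. The diagonal entries of this matrix differ by more than 6199. Since $|R_{02}|\le\sqrt{R_{00}R_{22}}\le1.81$, its off-diagonal entry is below 143.3 in magnitude. Hence

$$\mu_2\le100+39\beta+143.3^2/6199<110.$$

It follows that $\alpha=2\mu_1-\mu_0-\mu_2>182$ for both designs.

## V. Derivation of the reproducibility limit

Let $\tau_j=+1$ for static phase $0$ and $\tau_j=-1$ for static phase $\pi$. Normal ordering turns the potential of junction $j$ into $-\tau_j\tilde E_j:\!\cos\varphi_j\!:$, with $\tilde E_j=E_je^{-\langle\varphi_j^2\rangle/2}$.

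The first-order Kerr model includes the quadratic terms in the linear network, treats the quartic terms to first order, and holds the exponential factors fixed under variations. With $x_j=|\langle0|\varphi_j|1\rangle|^2$, the quartic term contributes $-\tfrac14\tau_j\tilde E_jx_j^2\,a^{\dagger2}a^2$ to the qubit mode. Therefore

$$\alpha=\sum_j\alpha_j,\qquad\alpha_j=\tfrac12\tau_j\tilde E_jx_j^2.$$

The mode vector $\psi$ solves $\mathsf U\psi=f^2\mathsf T\psi$, where $\mathsf U$ and $\mathsf T$ are the symmetric inductive and capacitive matrices. We normalize it by $\psi^{\mathsf T}\mathsf T\psi=1$. Let $\psi_j$ be its drop across junction $j$. That junction contributes $\tau_j\tilde E_j\psi_j^2$ to the inductive quadratic form and $\psi_j^2/8E_{Cj}$ to the capacitive one. Quantizing the mode gives $x_j=\psi_j^2/2f$.

Differentiating the eigenvalue equation gives $2f\,df=\psi^{\mathsf T}(d\mathsf U-f^2d\mathsf T)\psi$. Hence

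$$S_j=\tau_j\tilde E_jx_j,\qquad K_j=\frac{x_jf^2}{8E_{Cj}},$$

and their product is equation (8).

By equation (3), the first-order frequency error is $\sum_j[S_jz_j+(S_j-K_j)b_j]$. Under either hypothesis of Section IV of the main text, the cross terms $S_iS_j\,{\rm Cov}(z_i,z_j)$ in its variance are nonnegative. Dropping them and using the arithmetic–geometric mean inequality,

$$\begin{aligned}\sigma_f^2&\ge\sum_j\left[S_j^2(\delta_s^2+\delta_j^2)+K_j^2\delta_j^2-2S_jK_j\delta_j^2\right]\\&\ge\sum_j2|S_j|K_j\,\delta_j\left(\sqrt{\delta_s^2+\delta_j^2}-\delta_j\right).\end{aligned}$$

Substituting equation (8) and using $\sum_j|\alpha_j|\ge|\alpha|$ proves equation (9).

Equality holds for a single junction at zero phase when $S_1/K_1=\delta_1/\sqrt{\delta_s^2+\delta_1^2}$. Together with equation (8), this fixes $S_1$ and $K_1$. Whenever $K_1\le f/2$, these values are realized by a parallel circuit with

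$$x_1=\frac{8E_{C1}K_1}{f^2},\qquad\tilde E_1=\frac{S_1}{x_1},\qquad E_L=\frac{f/2-S_1}{x_1}\ge0,\qquad C=\frac{fC_1}{2K_1}\ge C_1.$$

The bound is therefore sharp within the first-order model.
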